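\documentclass{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sub}{\subseteq}
\DeclareMathOperator*{\Ave}{Ave}

\title[Compact operators and reflexive Banach lattices]{A compact operator between Banach lattices that factors through no reflexive Banach lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{46B42, 47B65, 46B28, 47A68}
\keywords{Banach lattice; free Banach lattice; compact operator; factorization; reflexivity; approximation property}

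\begin{document}

\begin{abstract}
A positive compact operator between separable Banach lattices is constructed which does not factor through any reflexive Banach lattice, even if the factors are only required to be bounded. This solves a problem going back to C.D.~Aliprantis and O.~Burkinshaw, and strengthens a theorem of M.~Talagrand on weakly compact operators. The obstruction is a bilinear inequality in free Banach lattices. The same inequality excludes intermediate lattices with the Radon-Nikod\'ym property or without copies of~$\ell_1$, and shows that a positive compact operator on~$L_p$, $1<p<\infty$, need not be a product of two positive compact operators.
\end{abstract}

\maketitle

\section{Introduction}

Our goal in this paper is to show that a basic factorization theorem of Banach space theory has no counterpart for Banach lattices. By results of W.B.~Johnson~\cite{Jo} and T.~Figiel~\cite{Fi}, every compact operator $T:E\to F$ between Banach spaces fits into a commutative diagram
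$$
	\xymatrix{E\ar[dr]_{R}\ar[rr]^T&&F\\
	&G\ar[ur]_{S}& }
$$
in which $G$ is reflexive and $R$ and $S$ are compact. A reflexive~$G$ can be found even when $T$ is only weakly compact~\cite{DFJP}. If $E$ and $F$ are Banach lattices, one would like $G$ to be a Banach lattice too.

This matter was studied in 1984 by C.D.~Aliprantis and O.~Burkinshaw \cite{AB84} (see also \cite[Chapter~5]{AB}). They proved that a product of two weakly compact operators through a Banach lattice factors through a reflexive Banach lattice, and that the square of a compact operator on a Banach lattice does so with compact factors. For a single weakly compact operator the answer is negative: M.~Talagrand~\cite{Ta} found a counterexample acting from~$\ell_1$ to~$C[0,1]$ (see \cite{GJ,LAT} for related work). To our knowledge, the compact case has remained open since~\cite{AB84}.

\begin{prob}[Aliprantis and Burkinshaw]\label{problem}
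Does every compact operator between Banach lattices factor through a reflexive Banach lattice? If the operator is positive, can the factors be taken positive and compact?
\end{prob}

The closest affirmative results that we know of are due to I.M.~Popovici and D.T.~Vuza~\cite{PV}. They showed that every compact operator into a Banach lattice factors through a reflexive Banach space which is lattice ordered with continuous modulus (its norm need not be a lattice norm). They also showed that an operator between Banach lattices which is a norm limit of finite rank operators factors through a reflexive Banach lattice, with compact factors of which one is positive. So a counterexample to the first question must take values in a lattice without the approximation property, and cannot be found among the spaces used by Talagrand.

We will answer both questions in the negative. There is a positive compact operator $T$ between separable Banach lattices which does not factor through a reflexive Banach lattice, and which is not even a norm limit of operators that do (Theorem~\ref{t:main}).

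The difficulty is that the factors $R$ and $S$ need not respect any order structure. To overcome it we follow an idea of A.~Avil\'es, J.~Rodr\'iguez and P.~Tradacete~\cite{ART}. They realized the free Banach lattice $FBL[X]$ over a Banach space~$X$ as a lattice of functions on~$X^*$, so that an arbitrary operator from~$X$ into a Banach lattice becomes a lattice homomorphism on a concrete function space. They then solved a problem of J.~Diestel by showing that lattice expressions in the generators can destroy weak compactness. Section~\ref{s:free} contains a two-variable form of this method: a pointwise inequality on $E^*\times F^{**}$ yields an inequality valid in every factorization through a Banach lattice (Proposition~\ref{p:transfer}).

The operator is described in Section~\ref{s:construction}. It is the averaging operator of an infinite product of bipartite graphs which have small non-trivial singular values and no $4$-cycles. The first property makes it compact. The second is used in Section~\ref{s:main} to prove a pointwise inequality (Proposition~\ref{p:key}), which says roughly the following: if a product of two measures is carried by the edges, then at each coordinate one of the two measures is a point mass. Such concentration is incompatible with the order continuity of $G$ and~$G^*$. The norms of~$E$ and~$F$ are designed so that the non-edges contribute little in every factorization.

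Two further ideas are borrowed. The use of mutually transversal partitions to make consecutive traces close comes from A.~Szankowski's Banach lattice without the approximation property~\cite{Sz}, which builds on the trace method of P.~Enflo~\cite{En}. That positive factorizations of a matrix are constrained by the rectangles inside its support is a familiar principle in the study of nonnegative rank~\cite{Ya}.

In Section~\ref{s:subspaces} we show that every Banach lattice through which $T$ factors contains~$\ell_1$, and also contains $c_0$ or~$L_1$ (Theorem~\ref{t:subspaces}). Section~\ref{s:positive} deals with positive factors. There we see that the second question of Problem~\ref{problem} has a negative answer already on~$L_2$, and that in the theorem of Popovici and Vuza the two factors of a positive operator cannot always be made positive (Theorem~\ref{t:positive}).

\subsection*{Terminology}
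Banach spaces are real, and operators are linear and bounded. An operator $T:E\to F$ \emph{factors through}~$G$ if $T=SR$ for some operators $R:E\to G$ and $S:G\to F$. A space \emph{contains} another one if it has a subspace isomorphic to it. We write $\langle g,h\rangle:=h(g)$ for $g\in G$ and $h\in G^*$, and $B_G$ for the closed unit ball of~$G$. The indicator function of a set~$A$ is~$\chi_A$, and $\Ave_\eps$ is the average over all choices of signs $\eps_i=\pm1$. A Banach lattice is called \emph{order continuous} if its norm is. This holds whenever it does not contain~$c_0$, and in particular when it is reflexive. For these and other standard facts we refer to~\cite{AB}.

\section{Bilinear inequalities in free Banach lattices}\label{s:free}

Let $X$ be a Banach space. We need the following facts from \cite[Section~2]{ART}. The Banach lattice $FBL[X]$ consists of positively homogeneous functions on~$X^*$, with the pointwise order and operations. For $x\in X$ it contains the function $\delta_x(x^*):=x^*(x)$, whose norm is~$\|x\|$. For each operator $R$ from $X$ into a Banach lattice~$G$ there is a lattice homomorphism $\hat R:FBL[X]\to G$ with $\hat R\delta_x=Rx$ for all $x\in X$ and $\|\hat R\|=\|R\|$.

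The next proposition combines this with a positivity property of bilinear forms which goes back to D.H.~Fremlin~\cite{Fr}. We give a direct proof.

\begin{prop}\label{p:transfer}
Let $X,Y$ be Banach spaces, $G$ a Banach lattice, and $R:X\to G$ and $Q:Y\to G^*$ operators. If $f_1,\dots,f_n\in FBL[X]$ and $g_1,\dots,g_n\in FBL[Y]$ satisfy
$$
	\sum_{i=1}^n f_i(x^*)g_i(y^*)\geq 0\quad\mbox{for all }x^*\in X^*,\ y^*\in Y^*,
$$
then $\sum_{i=1}^n\langle \hat Rf_i,\hat Qg_i\rangle\geq0$.
\end{prop}
\begin{proof}
Put $e:=\sum_i|f_i|$ and $O:=\{x^*:e(x^*)>0\}$. We may assume $O\neq\emptyset$. Fix $\eps>0$. The map $\theta:=(f_i/e)_{i=1}^n$ sends $O$ into $[-1,1]^n$, so $\theta(O)$ contains a finite $\eps/2$-net $c_1,\dots,c_m$ for the maximum norm. By hypothesis, $\sum_i c_k(i)g_i\geq0$ for each~$k$. Consider
$$
	d_k:=\Big(e-\frac1\eps\bigvee_{i=1}^n|f_i-c_k(i)e|\Big)^+\in FBL[X].
$$
At each point of~$O$ some $d_k$ is at least~$e/2$, so $e\leq 2\sum_kd_k$. The Riesz decomposition property gives $e=\sum_ke_k$ with $e_k\in FBL[X]$ and $0\leq e_k\leq 2d_k$. At the points where $e_k>0$ we have $\|\theta-c_k\|_\infty<\eps$. Hence $|f_i-\sum_kc_k(i)e_k|\leq\eps e$ on~$O$, and off~$O$ both sides vanish. As $\hat R$ and $\hat Q$ are positive, we obtain
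$$
	\sum_{i}\langle \hat Rf_i,\hat Qg_i\rangle\geq
	\sum_{k}\Big\langle \hat Re_k,\hat Q\Big(\sum_ic_k(i)g_i\Big)\Big\rangle
	-\eps\sum_i\langle\hat Re,\hat Q|g_i|\rangle .
$$
The first sum on the right is non-negative, and it remains to let $\eps\to0$.
\end{proof}

A first consequence is an averaging estimate of the kind used in~\cite{GL}.

\begin{cor}\label{c:signs}
Let $R$ and $Q$ be as above, $x_1,\dots,x_n\in X$ and $y_1,\dots,y_n\in Y$. Then
$$
	\sum_{i=1}^n\langle|Rx_i|,|Qy_i|\rangle\leq
	3\|R\|\|Q\|\,\max_{\eps}\Big\|\sum_{i=1}^n\eps_ix_i\Big\|\,\max_{\eps}\Big\|\sum_{i=1}^n\eps_iy_i\Big\|.
$$
\end{cor}
\begin{proof}
Let $f:=\Ave_\eps|\delta_{\sum\eps_ix_i}|$ and $g:=\Ave_\eps|\delta_{\sum\eps_iy_i}|$. Their norms are bounded by the two maxima. The Cauchy-Schwarz inequality and Khintchine's inequality $(\sum a_i^2)^{1/2}\leq\sqrt3\Ave_\eps|\sum\eps_ia_i|$ give
$$
	\sum_{i=1}^n|\delta_{x_i}|(x^*)\,|\delta_{y_i}|(y^*)\leq 3f(x^*)g(y^*)
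	\quad\mbox{for all }x^*\in X^*,\ y^*\in Y^*.
$$
By Proposition~\ref{p:transfer}, the sum in the statement is at most $3\langle\hat Rf,\hat Qg\rangle$.
\end{proof}

Reflexivity will enter only through the following quantities.

\begin{defn}
Let $G$ be a Banach lattice, $g\in G_+$, $h\in G^*_+$ and $N\in\N$. We put
\begin{align*}
	\omega_N(g)&:=\sup\Big\{\Big\langle g,\bigvee_{i=1}^N|h_i|\Big\rangle:\ h_i\in G^*,\ \|h_i\|\leq\frac1N\Big\},\\
	\omega^*_N(h)&:=\sup\Big\{\Big\langle \bigvee_{i=1}^N|g_i|,h\Big\rangle:\ g_i\in G,\ \|g_i\|\leq\frac1N\Big\}.
\end{align*}
\end{defn}

\begin{lem}\label{l:omega}
Let $G$ be a Banach lattice.
\begin{enumerate}
\item[(i)] If $G$ is order continuous, then $\lim_N\omega_N(g)=0$ for every $g\in G_+$.
\item[(ii)] If $G^*$ is order continuous, then $\lim_N\omega^*_N(h)=0$ for every $h\in G^*_+$.
\end{enumerate}
\end{lem}
\begin{proof}
Fix $\eps>0$. In case~(i) there is $h_0\in G^*_+$ with $\langle g,(|h'|-h_0)^+\rangle\leq\eps$ for all $h'\in B_{G^*}$, and in case~(ii) there is $g_0\in G_+$ with $\langle(|g'|-g_0)^+,h\rangle\leq\eps$ for all $g'\in B_G$ (see \cite[Theorems~4.18 and~4.19]{AB}). From
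$$
	N\bigvee_{i=1}^N|h_i|\leq h_0+\sum_{i=1}^N(|Nh_i|-h_0)^+
$$
we get $\omega_N(g)\leq\langle g,h_0\rangle/N+\eps$ in case~(i). Likewise $\omega^*_N(h)\leq\langle g_0,h\rangle/N+\eps$ in case~(ii).
\end{proof}

\section{A description of the operator}\label{s:construction}

From now on $q:=31$. For $j\geq1$ let $\FF_{q^j}$ be the field with $q^j$ elements, and consider the additive group $H_j$ and its subset $\Lambda_j$ given by
$$
	H_j:=(\FF_{q^j})^{30},\qquad \Lambda_j:=\{(\tau,\tau^2,\dots,\tau^{30}):\ \tau\in\FF_{q^j}\}.
$$
Thus $|H_j|=q^{30j}$ and $|\Lambda_j|=q^j$. We regard the sets $H_j$ as pairwise disjoint. For $a,b\in H_j$ we write $a\to b$ if $b-a\in\Lambda_j$. Both properties in the next lemma are classical.

\begin{lem}\label{l:graph}
Let $j\geq1$.
\begin{enumerate}
\item[(i)] If $A,B\sub H_j$ are non-empty and $a\to b$ for all $a\in A$ and $b\in B$, then $A$ or $B$ is a singleton.
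\item[(ii)] The mean over~$\Lambda_j$ of any non-trivial character of~$H_j$ has modulus at most $29\cdot5^{-j}$.
\end{enumerate}
\end{lem}
\begin{proof}
(i): Take $a,a'\in A$ and $b,b'\in B$, and let $\tau_1,\dots,\tau_4$ be the parameters of $b-a$, $b'-a'$, $b'-a$ and $b-a'$. Then $\tau_1+\tau_2=\tau_3+\tau_4$ and $\tau_1^2+\tau_2^2=\tau_3^2+\tau_4^2$. The characteristic being odd, $\tau_1\tau_2=\tau_3\tau_4$, and so $\tau_1\in\{\tau_3,\tau_4\}$. This means that $b=b'$ or $a=a'$.

(ii): The mean equals $q^{-j}\sum_\tau\psi(\pi(\tau))$, where $\psi$ is a non-trivial additive character of~$\FF_{q^j}$ and $\pi$ is a polynomial of degree $d\in\{1,\dots,30\}$. Since $d$ is prime to~$q$, Weil's theorem \cite[Theorem~5.38]{LN} bounds the modulus of the sum by $(d-1)q^{j/2}$. Finally, $q^{1/2}>5$.
\end{proof}

Let $\Omega:=\prod_{j\geq1}H_j$, with its Haar probability~$\mu$, and let $\sigma$ be the product of the uniform probabilities on the sets~$\Lambda_j$. Put $\Omega_j:=H_1\times\dots\times H_j$. Each $s\in\Omega_j$ determines a cylinder $[s]\sub\Omega$, whose indicator function is denoted by~$\chi_s$. Let $\D_j$ be the space of real functions on~$\Omega$ which depend only on the first $j$ coordinates, and let $\EE_j$ be the conditional expectation onto~$\D_j$ (so $\EE_0$ is the integral). On the vector lattice $\D:=\bigcup_j\D_j$ we define
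$$
	Tx(t):=\int x(t-\lambda)\,d\sigma(\lambda),
$$
together with the bilinear form
$$
	K(x,y):=\int (Tx)y\,d\mu=\iint x(s)y(s+\lambda)\,d\mu(s)\,d\sigma(\lambda).
$$
The map $T:\D\to\D$ is positive and commutes with every~$\EE_j$. It acts diagonally on the characters of~$\Omega$, and $\EE_l-\EE_{l-1}$ projects onto the span of those characters whose last non-trivial component is the $l$-th one. Hence Lemma~\ref{l:graph}(ii) gives
\begin{equation}\label{e:L2}
	\|T(\EE_l-\EE_{l-1})\|_{L_2(\mu)\to L_2(\mu)}\leq29\cdot5^{-l}\quad\mbox{for all }l\geq1.
\end{equation}

Our norms have two ingredients. The first one is the set
$$
	W:=\{x\in\D:\ \EE_l|x|\leq2^l\mbox{ for all }l\geq0\},
$$
which is solid in~$\D$ and contains the constant function~$1$.

\begin{lem}\label{l:W}
Let $x,y\in W$ and $J\geq0$.
\begin{enumerate}
\item[(i)] $|K(x-\EE_Jx,y)|\leq116\,(4/5)^J$.
\item[(ii)] If $\chi_A,\chi_B\in\D_J$, then $|K(x\chi_A,y\chi_B)|\leq117\cdot4^JK(\chi_A,\chi_B)$.
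\end{enumerate}
\end{lem}
\begin{proof}
(i): By~\eqref{e:L2},
$$
	|K(\EE_lx-\EE_{l-1}x,y)|=\Big|\int \big(T(\EE_l-\EE_{l-1})\EE_lx\big)\,\EE_ly\,d\mu\Big|\leq29\cdot5^{-l}\cdot4^l,
$$
and we sum over $l>J$.

(ii): By additivity we may assume $A=[s]$ and $B=[t]$ with $s,t\in\Omega_J$ (for $J=0$, that $A=B=\Omega$). Fubini's theorem gives
$$
	K(x\chi_s,y\chi_t)=K(\chi_s,\chi_t)\,K'\big(x(s,\cdot),y(t,\cdot)\big),
$$
where $K'$ is defined like~$K$ on $\prod_{j>J}H_j$. The integrals of $x(s,\cdot)$ and $y(t,\cdot)$ have modulus at most~$2^J$. Their conditional expectations with respect to the coordinates $J+1,\dots,l$ have modulus at most~$2^l$. So the computation of~(i) applies to~$K'$ and gives $|K'(x(s,\cdot),y(t,\cdot))|\leq4^J+116$.
\end{proof}

The second ingredient is a family of pairwise independent partitions of~$\Omega$, one for each element of
$$
	\mathcal N_j:=\{(a,b)\in H_j\times H_j:\ a\not\to b\},\qquad j\geq26.
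$$

\begin{lem}\label{l:hash}
For $j\geq26$ and $\nu\in\mathcal N_j$ one can choose a surjective $\FF_q$-linear map $\phi_\nu:\Omega\to(\FF_q)^{6j^2}$, depending only on the first $j-1$ coordinates, in such a way that the pair $(\phi_\nu,\phi_{\nu'})$ is surjective for all distinct $\nu,\nu'\in\bigcup_{j\geq26}\mathcal N_j$.
\end{lem}
\begin{proof}
Let $Z_j$ be the space of $\FF_q$-linear functionals on~$\Omega$ which depend only on the first $j-1$ coordinates. Then $Z_j\sub Z_{j+1}$ and $\dim Z_j=15j(j-1)$. It is enough to find subspaces $Y_\nu\sub Z_j$ of dimension~$6j^2$, for $\nu\in\mathcal N_j$, any two of which meet only at~$0$. Indeed, we can then take a basis of~$Y_\nu$ as the components of~$\phi_\nu$.

We choose these subspaces one after another, in increasing order of~$j$. When $\nu\in\mathcal N_j$ is reached, the family $\mathcal Y$ consisting of $\{0\}$ and the earlier subspaces has at most $jq^{60j}$ members, all of dimension at most~$6j^2$. Pick $z_1,\dots,z_{6j^2}\in Z_j$ successively so that
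$$
	z_i\notin\bigcup_{Y\in\mathcal Y}\big(Y+{\rm span}\{z_1,\dots,z_{i-1}\}\big).
$$
This can be done because the union has at most $jq^{60j+12j^2}$ elements, which is less than $q^{15j(j-1)}$ for $j\geq26$. The span of the $z_i$ serves as~$Y_\nu$.
\end{proof}

For $j\geq26$, $\nu=(a,b)\in\mathcal N_j$ and $z\in(\FF_q)^{6j^2}$, let
$$
	A_{\nu,z}:=\{s\in\Omega:\ s_j=a,\ \phi_\nu(s)=z\},\qquad
	B_{\nu,z}:=\{t\in\Omega:\ t_j=b,\ \phi_\nu(t)=z\}.
$$
For fixed~$j$, these sets form two families $\mathcal A_j$ and $\mathcal B_j$. We also put $\mathcal A_0=\mathcal B_0:=\{\Omega\}$, and $\mathcal A_j=\mathcal B_j:=\emptyset$ for $1\leq j\leq25$. Then
\begin{equation}\label{e:independent}
	K(\chi_A,\chi_B)\leq q^{-6j^2-6k^2}\quad\mbox{for all }A\in\mathcal A_j,\ B\in\mathcal B_k.
\end{equation}
Indeed, if one of the two sets is~$\Omega$, the left-hand side is the measure of the other one. Suppose that $A=A_{\nu,z}$ and $B=B_{\nu',z'}$. If $\nu=\nu'=(a,b)$, the left-hand side is~$0$ because $a\not\to b$. If $\nu\neq\nu'$, then for every $\lambda\in\Omega$ the set of all~$s$ with $\phi_\nu(s)=z$ and $\phi_{\nu'}(s+\lambda)=z'$ has measure $q^{-6j^2-6k^2}$, by Lemma~\ref{l:hash}.

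Now let
$$
	U_j:=\{q^{4j^2}x\chi_A:\ x\in W,\ A\in\mathcal A_j\},\qquad
	V_j:=\{q^{4j^2}y\chi_B:\ y\in W,\ B\in\mathcal B_j\},
$$
and put $U:=\bigcup_{j\geq0}U_j$ and $V:=\bigcup_{j\geq0}V_j$. These are solid subsets of~$\D$ containing $U_0=V_0=W$. Lemma~\ref{l:W}(ii) and~\eqref{e:independent} yield
\begin{equation}\label{e:gamma}
	|K(u,v)|\leq\gamma_{\max\{j,k\}}\quad\mbox{for }u\in U_j,\ v\in V_k,
	\quad\mbox{where }\gamma_J:=117\cdot4^Jq^{-2J^2}.
\end{equation}
Note that $\gamma_J\leq117$ and $\gamma_J\to0$. Taking one of the two functions equal to~$1$, we see that $U$ and~$V$ are bounded in~$L_1(\mu)$. As the convex hull of a solid set is solid, the following formulas therefore define lattice norms on~$\D$.

\begin{defn}\label{d:EF}
We denote by $E$ and $F$ the completions of~$\D$ under the norms
$$
	\|x\|_E:=\inf\{c>0:\ x\in c\,{\rm conv}(U)\},\qquad
	\|x\|_F:=\sup_{v\in V}\Big|\int xv\,d\mu\Big|.
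$$
\end{defn}

Both are separable Banach lattices. Every $y\in\D$ acts on~$F$ by integration, and in this way we regard $\D$ as a subspace of~$F^*$. By definition,
\begin{equation}\label{e:balls}
	U\sub B_E\quad\mbox{and}\quad V\sub B_{F^*}.
\end{equation}

\begin{prop}\label{p:compact}
The map $T$ extends to a positive compact operator $T:E\to F$.
\end{prop}
\begin{proof}
By~\eqref{e:gamma}, $\|Tu\|_F\leq117$ for all $u\in U$. So $T$ extends to a positive operator, and $T(B_E)$ lies in the closed convex hull of~$T(U)$. We have to show that $T(U)$ is totally bounded.

Fix $\eps>0$ and choose $J$ with $\gamma_i\leq\eps$ for all $i>J$. Then $\|Tu\|_F\leq\eps$ whenever $u\in U_j$ and $j>J$. The sets $U':=\bigcup_{j\leq J}U_j$ and $V':=\bigcup_{j\leq J}V_j$ are contained in $cW$, where $c:=q^{4J^2}$. Choose $L$ with $116c^2(4/5)^L\leq\eps$. Since $\EE_L(U')$ is a bounded subset of the finite-dimensional space~$\D_L$, we can split $U'$ into finitely many pieces so that $\|\EE_Lu-\EE_Lu'\|_\infty\leq\eps/c$ for $u,u'$ in the same piece. For such $u,u'$ and $v\in V'$, Lemma~\ref{l:W}(i) gives
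$$
	|K(u-u',v)|\leq2\eps+\|\EE_Lu-\EE_Lu'\|_\infty\|v\|_{L_1(\mu)}\leq3\eps.
$$
For $v\in V\setminus V'$ we have $|K(u-u',v)|\leq2\eps$ by~\eqref{e:gamma}. So the image of each piece has diameter at most~$3\eps$ in~$F$.
\end{proof}

\section{Factorization through reflexive Banach lattices}\label{s:main}

The proof that $T$ does not factor rests on two estimates involving the sets
\begin{align*}
	\Gamma_j&:=\{(s,t)\in\Omega_j\times\Omega_j:\ s_i\to t_i\mbox{ for all }i\leq j\},\\
	\Delta_j&:=\{(s,t)\in\Omega_j\times\Omega_j:\ s_i\to t_i\mbox{ for all }i<j,\ s_j\not\to t_j\}.
\end{align*}
In the bipartite graph~$\Gamma_j$ every vertex has degree $D_j:=q^{j(j+1)/2}$. The definition of~$K$ shows that
\begin{equation}\label{e:trace}
	K(\chi_s,\chi_t)=0\ \mbox{ for }(s,t)\in\Delta_j,
	\qquad\sum_{(s,t)\in\Gamma_j}K(\chi_s,\chi_t)=1.
\end{equation}
The first estimate says that $\Delta_j$ is negligible in every factorization.

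\begin{lem}\label{l:nonedges}
Let $G$ be a Banach lattice, and let $R:E\to G$ and $Q:F^*\to G^*$ be operators. For all $x,y\in W$ and $j\geq26$,
$$
	\sum_{(s,t)\in\Delta_j}\big\langle|R(x\chi_s)|,|Q(y\chi_t)|\big\rangle
	\leq3\|R\|\|Q\|\,D_{j-1}|H_j|^2q^{-2j^2}.
$$
\end{lem}
\begin{proof}
Classify the pairs $(s,t)\in\Delta_j$ according to the values of
$$
	\nu:=(s_j,t_j)\in\mathcal N_j,\qquad\lambda:=(t_i-s_i)_{i<j},\qquad z:=\phi_\nu(s).
$$
There are at most $|H_j|^2D_{j-1}q^{6j^2}$ classes. Within one class, each of $s$ and $t$ determines the other. So the cylinders $[s]$ are pairwise disjoint subsets of~$A_{\nu,z}$, and the cylinders $[t]$ are pairwise disjoint subsets of $B_{\nu,z+\phi_\nu(\lambda)}$. By~\eqref{e:balls} and the solidity of~$W$, all signed sums over the class satisfy
$$
	\Big\|\sum\pm x\chi_s\Big\|_E\leq q^{-4j^2},\qquad
	\Big\|\sum\pm y\chi_t\Big\|_{F^*}\leq q^{-4j^2}.
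$$
By Corollary~\ref{c:signs}, the class contributes at most $3\|R\|\|Q\|q^{-8j^2}$.
\end{proof}

The second estimate does not involve the norms of $E$ and~$F$. It requires a combinatorial lemma, in which we use the numbers
$$
	M_j:=2^jD_{j-1}|H_j|.
$$
Given $(s^0,t^0)\in\Gamma_k$ and $j>k$, let $\Delta_j(s^0,t^0)$ be the set of those $(s,t)\in\Delta_j$ for which $s$ extends~$s^0$ and $t$ extends~$t^0$. As $(s^0,t^0)$ runs over~$\Gamma_k$, these sets partition~$\Delta_j$.

\begin{lem}\label{l:pruning}
Let $1\leq k<l$ and $(s^0,t^0)\in\Gamma_k$. Let $\xi$ and $\eta$ be linear maps from~$\D_l$ into a normed space such that $\|\xi(\chi_{s^0})\|=\|\eta(\chi_{t^0})\|=1$ and
$$
	\|\xi(\chi_s)\|\,\|\eta(\chi_t)\|\leq M_j^{-2}
	\quad\mbox{whenever }k<j\leq l\mbox{ and }(s,t)\in\Delta_j(s^0,t^0).
$$
Then there are non-empty sets $\Xi,\Theta\sub\Omega_l$ such that $\Xi\times\Theta\sub\Gamma_l$ and
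$$
	\Big\|\xi(\chi_{s^0})-\sum_{s\in\Xi}\xi(\chi_s)\Big\|\leq\frac12,\qquad
	\Big\|\eta(\chi_{t^0})-\sum_{t\in\Theta}\eta(\chi_t)\Big\|\leq\frac12.
$$
\end{lem}
\begin{proof}
Put $\Xi_k:=\{s^0\}$. For $k<j\leq l$, let $\Xi_j$ consist of those $s\in\Omega_j$ which extend an element of~$\Xi_{j-1}$ and satisfy $\|\xi(\chi_s)\|>1/M_j$. Define $\Theta_j$ in the same way from $t^0$ and~$\eta$. We prove by induction that $\Xi_j\times\Theta_j\sub\Gamma_j$, that
\begin{equation}\label{e:loss}
	\Big\|\xi(\chi_{s^0})-\sum_{s\in\Xi_j}\xi(\chi_s)\Big\|\leq\sum_{i=k+1}^j2^{-i},
\end{equation}
and that the same bound holds for $\eta$ and~$\Theta_j$. The right-hand side of~\eqref{e:loss} is less than~$1/2$, so these bounds force $\Xi_j$ and $\Theta_j$ to be non-empty, and the case $j=l$ is the lemma.

For $j=k$ there is nothing to prove. Assume the assertions for~$j-1$. All elements of~$\Xi_{j-1}$ are adjacent in~$\Gamma_{j-1}$ to a fixed element of~$\Theta_{j-1}$, so $|\Xi_{j-1}|\leq D_{j-1}$. Hence at most $D_{j-1}|H_j|$ extensions $s$ are discarded when $\Xi_j$ is formed, and each of them has $\|\xi(\chi_s)\|\leq1/M_j$. Their total contribution is at most~$2^{-j}$, which proves~\eqref{e:loss}. The argument for~$\eta$ is the same. Finally, a pair $(s,t)\in\Xi_j\times\Theta_j$ belongs either to~$\Gamma_j$ or to $\Delta_j(s^0,t^0)$. The latter is impossible, since $\|\xi(\chi_s)\|\|\eta(\chi_t)\|>M_j^{-2}$.
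\end{proof}

For $n\geq1$ put $l_n:=5n^2$, and fix a partition $\PP_n$ of~$\Omega$ into $q^n$ sets of equal measure which depend only on the coordinate~$l_n$. For a finite non-empty set $I$ of positive integers, let $\PP_I$ be the common refinement of the partitions $\PP_n$, $n\in I$. Then
\begin{equation}\label{e:spikes}
	\frac{\chi_C}{\mu(C)}\in W\quad\mbox{for every }C\in\PP_I.
\end{equation}
Indeed, given $l\geq0$, let $m\geq0$ be the largest integer with $5m^2\leq l$. By independence, $\EE_l(\chi_C/\mu(C))\leq\prod_{n=1}^mq^n\leq32^{m^2}\leq2^l$.

\begin{prop}\label{p:key}
Let $G$ be a Banach lattice, and let $R:\D\to G$ and $Q:\D\to G^*$ be linear maps. Let $k\geq1$, let $I$ be a finite non-empty set of positive integers with $l_n>k$ for all $n\in I$, and put $l:=\max_{n\in I}l_n$. Then
$$
	\sum_{(s,t)\in\Gamma_k}\langle|R\chi_s|,|Q\chi_t|\rangle\leq2\Sigma_1+2\Sigma_2+\Sigma_3,
$$
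where, with $C$ and $C'$ ranging over~$\PP_I$,
\begin{align*}
	\Sigma_1&:=\sum_{(s,t)\in\Gamma_k}\Big\langle\bigvee_{C}|R(\chi_C\chi_s)|,\,|Q\chi_t|\Big\rangle,\\
	\Sigma_2&:=\sum_{(s,t)\in\Gamma_k}\ \sum_{n\in I}\Big\langle|R\chi_s|,\,\bigvee_{P\in\PP_n}\sum_{C\sub P}|Q(\chi_C\chi_t)|\Big\rangle,\\
	\Sigma_3&:=\sum_{j=k+1}^lM_j^2\sum_{(s,t)\in\Delta_j}\ \sum_{C,C'}\big\langle|R(\chi_C\chi_s)|,|Q(\chi_{C'}\chi_t)|\big\rangle.
\end{align*}
\end{prop}
\begin{proof}
Equip the finite-dimensional space $\D_l$ with any norm. For $s\in\Omega_j$ with $j\leq l$, and for $n\in I$, consider the following elements of $FBL[\D_l]$:
$$
	f_s:=\sum_C|\delta_{\chi_C\chi_s}|,\qquad
	f_s^{\vee}:=\bigvee_C|\delta_{\chi_C\chi_s}|,\qquad
	f_{s,n}:=\bigvee_{P\in\PP_n}\sum_{C\sub P}|\delta_{\chi_C\chi_s}|.
$$

{\em Claim.} For all $(s^0,t^0)\in\Gamma_k$ and $x^*,y^*\in\D_l^*$,
\begin{multline}\label{e:pointwise}
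	|x^*(\chi_{s^0})|\,|y^*(\chi_{t^0})|\leq
	2f^\vee_{s^0}(x^*)\,|y^*(\chi_{t^0})|
	+2\sum_{n\in I}|x^*(\chi_{s^0})|\,f_{t^0,n}(y^*)\\
	+\sum_{j=k+1}^lM_j^2\sum_{(s,t)\in\Delta_j(s^0,t^0)}f_s(x^*)f_t(y^*).
\end{multline}
The proposition follows by summing \eqref{e:pointwise} over~$\Gamma_k$ and applying Proposition~\ref{p:transfer} to the restrictions of $R$ and $Q$ to~$\D_l$.

{\em Proof of Claim.} Put $\alpha:=f_{s^0}(x^*)$ and $\alpha':=f_{t^0}(y^*)$, so that $|x^*(\chi_{s^0})|\leq\alpha$ and $|y^*(\chi_{t^0})|\leq\alpha'$. If the last term of~\eqref{e:pointwise} is at least~$\alpha\alpha'$, we are done. Assume that it is smaller; in particular $\alpha,\alpha'>0$. Define $\xi,\eta:\D_l\to\ell_1(\PP_I)$ by
$$
	\xi(x):=\frac1\alpha\big(x^*(\chi_Cx)\big)_{C},\qquad
	\eta(y):=\frac1{\alpha'}\big(y^*(\chi_Cy)\big)_{C}.
$$
Then $\|\xi(\chi_s)\|=f_s(x^*)/\alpha$ and $\|\eta(\chi_t)\|=f_t(y^*)/\alpha'$, so the hypotheses of Lemma~\ref{l:pruning} hold. Let $\Xi$ and~$\Theta$ be the sets it provides. By Lemma~\ref{l:graph}(i), for each $n\in I$ the coordinate $l_n$ is constant on~$\Xi$ or on~$\Theta$. There are two cases.
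\begin{itemize}
\item For every $n\in I$, the coordinate $l_n$ is constant on~$\Xi$. Then a single $C_0\in\PP_I$ contains all the cylinders $[s]$, $s\in\Xi$, so the vector $\sum_{s\in\Xi}\xi(\chi_s)$ vanishes at every $C\neq C_0$. This vector is within distance $1/2$ of the norm-one vector~$\xi(\chi_{s^0})$. Hence the $C_0$-coordinate of $\xi(\chi_{s^0})$ has modulus at least~$1/2$, and $2f^\vee_{s^0}(x^*)\geq\alpha$.
\item For some $n\in I$, the coordinate $l_n$ is constant on~$\Theta$. Then a single $P\in\PP_n$ contains all the cylinders $[t]$, $t\in\Theta$, so $\sum_{t\in\Theta}\eta(\chi_t)$ vanishes at every $C\not\sub P$. Hence the moduli of the coordinates of $\eta(\chi_{t^0})$ with $C\sub P$ add up to at least~$1/2$, and $2f_{t^0,n}(y^*)\geq\alpha'$.
\end{itemize}
In either case \eqref{e:pointwise} holds.
\end{proof}

\begin{rem}\label{r:symmetric}
The roles of $\Xi$ and $\Theta$ in the two cases can be exchanged. So Proposition~\ref{p:key} also holds with $\Sigma_1$ and $\Sigma_2$ replaced by
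\begin{align*}
	\Sigma_1'&:=\sum_{(s,t)\in\Gamma_k}\Big\langle|R\chi_s|,\,\bigvee_{C}|Q(\chi_C\chi_t)|\Big\rangle,\\
	\Sigma_2'&:=\sum_{(s,t)\in\Gamma_k}\ \sum_{n\in I}\Big\langle\bigvee_{P\in\PP_n}\sum_{C\sub P}|R(\chi_C\chi_s)|,\,|Q\chi_t|\Big\rangle.
\end{align*}
If $I$ is a singleton, then $\Sigma_1=\Sigma_2'$ and $\Sigma_2=\Sigma_1'$.
\end{rem}

To bound these sums we introduce
$$
	\rho_k:=3\sum_{j>k}M_j^2D_{j-1}|H_j|^2q^{-2j^2}
	=3\sum_{j>k}4^jq^{\frac32j(j-1)+120j-2j^2}.
$$
The series converges, so $\rho_k\to0$ as $k\to\infty$.

\begin{lem}\label{l:bounds}
In the situation of Proposition~\ref{p:key}, suppose that $R$ and $Q$ are restrictions of operators $R:E\to G$ and $Q:F^*\to G^*$. Then
\begin{equation}\label{e:sigma2}
	\Sigma_2\leq\|Q\|\sum_{(s,t)\in\Gamma_k}\sum_{n\in I}\omega_{q^n}(|R\chi_s|),\qquad
	\Sigma_2'\leq\|R\|\sum_{(s,t)\in\Gamma_k}\sum_{n\in I}\omega^*_{q^n}(|Q\chi_t|).
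\end{equation}
If $k\geq25$, then moreover $\Sigma_3\leq\|R\|\|Q\|\rho_k$.
\end{lem}
\begin{proof}
By~\eqref{e:spikes}, the functions $\chi_C\chi_s$ have norm at most $\mu(C)$ both in~$E$ and in~$F^*$. So for each of the $q^n$ sets $P\in\PP_n$, the vector $\sum_{C\sub P}|Q(\chi_C\chi_t)|$ has norm at most $\|Q\|q^{-n}$. The same holds for~$R$, and~\eqref{e:sigma2} follows. For the last assertion, apply Lemma~\ref{l:nonedges} to $x=\chi_C/\mu(C)$ and $y=\chi_{C'}/\mu(C')$, multiply by $M_j^2\mu(C)\mu(C')$, and sum over $C$, $C'$ and~$j$.
\end{proof}

We can now solve Problem~\ref{problem}.

\begin{thm}\label{t:main}
The positive compact operator $T:E\to F$ does not factor through any reflexive Banach lattice. More generally, $T$ is not in the norm closure of the set of operators from $E$ to~$F$ which factor through some Banach lattice~$G$ with $G$ and $G^*$ order continuous.
\end{thm}
\begin{proof}
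For an operator $T':E\to F$ and $k\geq1$, put
$$
	\beta_k(T'):=\sum_{(s,t)\in\Gamma_k}\langle T'\chi_s,\chi_t\rangle .
$$
Each $\beta_k$ is a continuous linear functional on the space of operators. The pairs in $\Omega_j\times\Omega_j$ which extend a pair of~$\Gamma_{j-1}$ are exactly those of $\Gamma_j\cup\Delta_j$. So Lemma~\ref{l:nonedges}, with $G=F$, $R=T'$, $Q$ the identity and $x=y=1$, gives for $j\geq26$
$$
	|\beta_{j-1}(T')-\beta_j(T')|=\Big|\sum_{(s,t)\in\Delta_j}\langle T'\chi_s,\chi_t\rangle\Big|
	\leq3\|T'\|D_{j-1}|H_j|^2q^{-2j^2}.
$$
These bounds are summable, so $(\beta_k)$ converges in norm to a continuous functional~$\beta$. By~\eqref{e:trace}, $\beta(T)=1$.

It remains to prove that $\beta(SR)=0$ whenever $R:E\to G$ and $S:G\to F$ are operators and both $G$ and~$G^*$ are order continuous. Put $Q:=S^*$ and fix $k\geq25$. Apply Proposition~\ref{p:key} with $I=\{n\}$, where $l_n>k$. Since $\Sigma_1=\Sigma_2'$, Lemma~\ref{l:bounds} yields
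\begin{multline*}
	|\beta_k(SR)|\leq\sum_{(s,t)\in\Gamma_k}\langle|R\chi_s|,|Q\chi_t|\rangle\\
	\leq2\sum_{(s,t)\in\Gamma_k}\Big(\|R\|\,\omega^*_{q^n}(|Q\chi_t|)+\|Q\|\,\omega_{q^n}(|R\chi_s|)\Big)+\|R\|\|Q\|\rho_k.
\end{multline*}
The finite set $\Gamma_k$ does not depend on~$n$. Letting $n\to\infty$ and using Lemma~\ref{l:omega}, we get $|\beta_k(SR)|\leq\|R\|\|Q\|\rho_k$. Letting $k\to\infty$, we conclude that $\beta(SR)=0$.
\end{proof}

In particular, the square cannot be omitted from the theorem of Aliprantis and Burkinshaw recalled in the introduction.

\begin{cor}
There is a positive compact operator from a separable Banach lattice into itself which does not factor through any reflexive Banach lattice.
\end{cor}
\begin{proof}
Take $(x,z)\mapsto(0,Tx)$ on $E\oplus F$. Any factorization of this operator gives a factorization of~$T$ through the same space.
\end{proof}

\section{Subspaces of the intermediate lattice}\label{s:subspaces}

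Theorem~\ref{t:main} used Proposition~\ref{p:key} only for singletons~$I$. Larger sets give more information, thanks to the following theorem of P.~Enflo and T.W.~Starbird~\cite{ES} (see also~\cite{Ka}). Here $L_1:=L_1[0,1]$.

\begin{thm}[Enflo and Starbird]\label{t:ES}
Let $m$ be a separable non-atomic probability measure and $A$ an operator from $L_1(m)$ into an AL-space. Let $(\mathcal Q_i)$ be a sequence of finite measurable partitions, each refining the previous one, with $\max_{C\in\mathcal Q_i}m(C)\to0$. If
$$
	\limsup_{i\to\infty}\Big\|\bigvee_{C\in\mathcal Q_i}|A\chi_C|\Big\|>0,
$$
then $A$ is an isomorphism on some subspace isomorphic to~$L_1$.
\end{thm}

The theorem is usually stated for operators on~$L_1$. The form above is equivalent, because $L_1(m)$ is lattice isometric to~$L_1$ and the range of~$A$ lies in a separable closed sublattice, which embeds lattice isometrically into~$L_1$.

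\begin{thm}\label{t:subspaces}
Let $G$ be a Banach lattice through which $T:E\to F$ factors. Then:
\begin{enumerate}
\item[(i)] $G$ contains $c_0$ or~$L_1$. In particular, $G$ fails the Radon-Nikod\'ym property.
\item[(ii)] $G^*$ contains $c_0$ or~$L_1$. In particular, $G$ contains~$\ell_1$.
\end{enumerate}
\end{thm}
\begin{proof}
Write $T=SR$ and $Q:=S^*$, and fix $k\geq25$ with $\|R\|\|Q\|\rho_k\leq1/4$.

(i): Suppose that $G$ does not contain~$c_0$, so that it is order continuous. By Lemma~\ref{l:omega}(i) there are $n_1<n_2<\cdots$ with $l_{n_1}>k$ and
$$
	\|Q\|\sum_{(s,t)\in\Gamma_k}\sum_{i=1}^\infty\omega_{q^{n_i}}(|R\chi_s|)\leq\frac18.
$$
Put $I_i:=\{n_1,\dots,n_i\}$ and $\mathcal Q_i:=\PP_{I_i}$. For $I=I_i$, Proposition~\ref{p:key}, Lemma~\ref{l:bounds} and~\eqref{e:trace} give $1\leq2\Sigma_1+1/4+1/4$. Thus $\Sigma_1\geq1/4$ for every~$i$. Since $\Gamma_k$ is finite, there is $(s,t)\in\Gamma_k$ such that $h:=|Q\chi_t|$ satisfies
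\begin{equation}\label{e:maximal}
	\limsup_{i\to\infty}\Big\langle\bigvee_{C\in\mathcal Q_i}|R(\chi_C\chi_s)|,h\Big\rangle>0.
\end{equation}

Let $m$ be the restriction of~$\mu$ to the $\sigma$-algebra generated by the partitions~$\mathcal Q_i$. It is separable and non-atomic. Since $\|\chi_C\chi_s\|_E\leq\mu(C)$ for $C\in\bigcup_i\mathcal Q_i$, there is an operator $R_0:L_1(m)\to G$ with $R_0\chi_C=R(\chi_C\chi_s)$ for all such~$C$. Let $\iota$ be the canonical lattice homomorphism from~$G$ into the AL-space associated with the seminorm $g\mapsto\langle|g|,h\rangle$. By~\eqref{e:maximal} and Theorem~\ref{t:ES}, $\iota R_0$ is an isomorphism on a copy of~$L_1$. Hence so is~$R_0$, and $G$ contains~$L_1$.

(ii): Suppose that $G^*$ does not contain~$c_0$, so that it is order continuous. By Lemma~\ref{l:omega}(ii) and~\eqref{e:sigma2} we can now choose $(n_i)$ so that $\Sigma_2'\leq1/8$ for every~$I_i$. Remark~\ref{r:symmetric} then gives $\Sigma_1'\geq1/4$ for every~$i$. We conclude as in~(i), using the operator $L_1(m)\to G^*$ given by $\chi_C\mapsto Q(\chi_C\chi_t)$ and the seminorm $h\mapsto\langle|R\chi_s|,|h|\rangle$ on~$G^*$, for a suitable $(s,t)\in\Gamma_k$. Thus $G^*$ contains~$L_1$. Finally, a Banach space contains~$\ell_1$ whenever its dual contains~$c_0$~\cite{BP} or~$L_1$~\cite{Ha}.
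\end{proof}

\section{An application to positive factorizations}\label{s:positive}

When both factors are positive, the term $\Sigma_3$ vanishes and Lemma~\ref{l:hash} is no longer needed. This gives examples which are norm limits of finite rank operators. Let $E_0$ and~$F_0$ be the Banach lattices obtained by replacing both $U$ and $V$ with~$W$ in Definition~\ref{d:EF}. Recall also that $L_p(\mu)$ is lattice isometric to $L_p[0,1]$.

\begin{thm}\label{t:positive}
The map $T:\D\to\D$ has the following properties.
\begin{enumerate}
\item[(i)] It extends to an operator $E_0\to F_0$ which is a norm limit of positive finite rank operators, but does not factor with positive factors through any reflexive Banach lattice.
\item[(ii)] For $1<p<\infty$, it extends to a positive compact operator on $L_p(\mu)$ which does not factor with positive compact factors through any Banach lattice.
\end{enumerate}
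\end{thm}
\begin{proof}
The maps $T\EE_J$ are positive, have finite rank, and are bounded in both settings. In~(i) we have $\|T-T\EE_J\|\leq116(4/5)^J$ by Lemma~\ref{l:W}(i). In~(ii), $T-T\EE_J$ has norm at most~$2$ on $L_1(\mu)$ and on~$L_\infty(\mu)$, while its norm on~$L_2(\mu)$ tends to~$0$ by~\eqref{e:L2}. By the Riesz-Thorin theorem its norm on~$L_p(\mu)$ tends to~$0$ as well.

Suppose, in either setting, that $T=SR$ with $R$ and $S$ positive, and let $G$ be the intermediate Banach lattice. Then $Q:=S^*$ is positive, and for $(s,t)\in\Delta_j$ we have by~\eqref{e:trace}
$$
	\big\langle|R(\chi_C\chi_s)|,|Q(\chi_{C'}\chi_t)|\big\rangle=K(\chi_C\chi_s,\chi_{C'}\chi_t)\leq K(\chi_s,\chi_t)=0.
$$
So $\Sigma_3=0$, and Proposition~\ref{p:key} with $k=1$ and $I=\{n\}$ gives
\begin{equation}\label{e:half}
	\Sigma_1+\Sigma_2\geq\frac12\quad\mbox{for every }n\geq1.
\end{equation}

(i): The proof of~\eqref{e:sigma2} only used that $W$ lies in the two unit balls, so it applies to $E_0$ and~$F_0$. If $G$ were reflexive, Lemma~\ref{l:omega} would give $\Sigma_1+\Sigma_2\to0$ as $n\to\infty$, against~\eqref{e:half}.

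(ii): Suppose that $R$ and $S$ are compact, and fix $s\in\Omega_1$. For a choice of signs $\eps=(\eps_P)_{P\in\PP_n}$, put $x_{n,\eps}:=\sum_P\eps_P\chi_P$ and $c_{n,\eps}:=\int x_{n,\eps}\,d\mu$. Then $\Ave_\eps|c_{n,\eps}|\leq q^{-n/2}$ and $\chi_P=\Ave_\eps\eps_Px_{n,\eps}$. Hence
\begin{align*}
	\Big\|\bigvee_{P\in\PP_n}|R(\chi_P\chi_s)|\Big\|&\leq\Ave_\eps\|R(x_{n,\eps}\chi_s)\|\\
	&\leq q^{-n/2}\|R\chi_s\|+\max_\eps\big\|R\big((x_{n,\eps}-c_{n,\eps})\chi_s\big)\big\|.
\end{align*}
The functions $(x_{n,\eps}-c_{n,\eps})\chi_s$ are bounded by~$2$ and orthogonal to $\D_{l_n-1}$. So they tend weakly to~$0$ in~$L_p(\mu)$ as $n\to\infty$, however the signs are chosen for each~$n$. Since $R$ is compact, the right-hand side tends to~$0$, and therefore $\Sigma_1\to0$. The same argument applies to the compact operator $Q:L_{p/(p-1)}(\mu)\to G^*$ and gives $\Sigma_2\to0$. This contradicts~\eqref{e:half}.
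\end{proof}

Theorem~\ref{t:subspaces}(i) leaves a choice between two subspaces. We have not been able to decide whether there is a compact operator between Banach lattices such that every Banach lattice through which it factors contains~$L_1$.

\end{document}
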